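# A short proof of Coleman's conjecture on ramified torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minamide recently proved that Galois-stable torsion packets on a curve of genus at least 2 are unramified over an absolutely unramified base of residue characteristic $p\ge5$, provided that the Jacobian has good reduction. We give a short proof of this theorem in full generality. If a lift of a generator of tame inertia moves a point of the packet, we degenerate the curve to a rational curve with at most two singular points. Three Taylor coefficients of one explicit rational function then show that the genus is at most 1.

## 1. Introduction

Throughout, $p\ge5$ is a prime, $k$ is an algebraically closed field of characteristic $p$, $K$ is the fraction field of $W(k)$, and $G_K=\operatorname{Gal}(\overline K/K)$. We fix a smooth, proper, geometrically connected curve $X/K$ of genus $g\ge2$ **whose Jacobian $J$ has good reduction** over $W(k)$. The curve itself may have bad reduction.

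**Theorem.** *Let $x\in X(\overline K)$. If $[\sigma x-x]\in J(\overline K)$ is torsion for every $\sigma\in G_K$, then $x\in X(K)$.*

This implies Coleman's Conjecture B [Col]. Let $C$ be a curve of genus at least 2 over a number field $E$. Let $\mathfrak p$ be a prime of good reduction that is unramified over $\mathbb Q$ and has residue characteristic at least 5. Applied over the completed maximal unramified extension of $E_{\mathfrak p}$, the theorem says that inertia at $\mathfrak p$ acts trivially on every Galois-stable torsion packet of $C$.

### Previous results

Coleman [Col] treated the case where $k=\overline{\mathbb F}_p$, the curve has good reduction, and either $p>2g$ or the reduction is ordinary or superspecial. For points that are torsion with respect to a rational base point, Tamagawa [Tam] treated ordinary Jacobians. In the same setting Hoshi [Hos] proved that $p[\sigma x-x]=0$ and deduced further cases. Later partial results of Hoshi and Takao are listed in the introduction of [Min].

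The full theorem is due to Minamide [Min], whose proof is, to my knowledge, the only previous one. Write $m$ for the size of the orbit of $x$, and suppose $m>1$. That proof has four stages.

1. It shows $p[\sigma x-x]=0$, using an auxiliary finite flat group scheme and a lemma of Hoshi.
2. It shows $h^0(px)\ge3$, using an inequality for augmentation modules and Kummer theory.
3. It shows $m>p(p-1)$, using rigidity results for finite flat group schemes and Guralnick's theorem on cyclic quotients of transitive groups.
4. It shows $m\le(p-1)^2$, using the Plücker formula and the theorems of Clifford, Castelnuovo and Riemann–Roch.

### What is new

The contribution of this paper is a proof that needs none of these four stages. It bounds neither the exponent of the torsion nor the size of the orbit, and it has no separate hyperelliptic case. Like [Min], it uses Raynaud's theorem on tame characters and the Deligne–Mumford criterion for stable reduction. Its other inputs are standard facts about reduction of torsion points and models of curves. All of these are stated in §2.

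Call a polynomial $\Psi\in\mathbb Z[T]$ **admissible** if it has the following property:

> whenever $\zeta\in k\setminus\{0,1\}$ is a root of $\Psi$, none of $\zeta^{-1},\zeta^2,\zeta^3$ is a root of $\Psi$.

Let $\tau$ be a lift, of order prime to $p$, of a generator of tame inertia. Raynaud's theorem quickly gives an admissible $\Psi$ such that the divisor $\Psi(\tau)y$ is principal for every conjugate $y$ of $x$. The new ingredient is Proposition 2, which says that such a relation forces $\tau y=y$. Wild inertia is then handled by the fact that a $p$-group acting on a nonzero finite abelian $p$-group has a nonzero fixed point.

Several ideas come from earlier work. Tamagawa turned relations in the inertia group into rational functions and bounded the genus by counting Weierstrass gaps; see [Tam] and [BR, §4]. We count gaps instead in the local rings of a singular curve in characteristic $p$. The group $D$ of §5 and the use of Raynaud's theorem appear in [Min], where $D$ is attributed to Hoshi. The exclusion of $\zeta^{-1}$ in Lemma 1 is the observation of [Min, Lemma 1.2(iii)]. No result of these papers is assumed.

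## 2. Standard results

Let $F/K$ be a finite Galois extension with group $G$, ring of integers $\mathcal O$ and uniformizer $\pi$. The residue field of $\mathcal O$ is $k$, and $G$ acts trivially on it. A *model* is a proper flat $\mathcal O$-scheme with generic fibre $X_F$.

**(A) Torsion and reduction.** A torsion point of $J(F)$ that reduces to zero has $p$-power order, because prime-to-$p$ torsion in an abelian scheme is étale. A torsion point of $J(K)$ that reduces to zero is zero, because $K$ has absolute ramification index $1<p-1$ [Kat, Appendix].

**(B) Raynaud's theorem** [Ray, Corollaire 3.4.4]. Let $\omega_f\colon G_K\to k^\times$ be the fundamental character of level $f$. It is given by the action on a $(p^f-1)$-th root of $p$, and it has order $p^f-1$. Every Jordan–Hölder factor of $J[p](\overline K)\otimes_{\mathbb F_p}k$ is a character of the form
$$
\omega_f^{\,e},\qquad e=\sum_{j=0}^{f-1}\varepsilon_jp^j,\qquad \varepsilon_j\in\{0,1\}.
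$$
One may use the same $f$ for all the factors, since replacing $f$ by a multiple just repeats the block of digits.

**(C) Stable reduction.** Since $J$ has good reduction, $X$ has a stable model over $W(k)$ [DM, Theorem 2.4], and the dual graph of its special fibre is a tree [BLR, §9.2, Example 8, and §9.7, Corollary 2]. After base change to $\mathcal O$, the minimal desingularization of this model replaces each node by a possibly empty chain of projective lines of multiplicity one [Liu, Corollary 10.3.25].

**(D) Contraction** ([BLR, §6.7, Proposition 4] or [Liu, Theorem 8.3.36]). Let $\mathcal X$ be a normal model and $Z$ an irreducible component of its special fibre. Since $\mathcal O$ is henselian, there is a morphism $\mathcal X\to\mathcal Y$ to a normal model that contracts each component other than $Z$ to a point and is an isomorphism away from those components. Its fibres are connected, by Zariski's main theorem.

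## 3. The eigenvalues of tame inertia

The group $G$ is its own inertia group. It therefore has a normal $p$-subgroup $P$ such that $G/P$ is cyclic of order prime to $p$. Lifting a generator of $G/P$ and raising it to a large power of $p$, we obtain an element
$$
\tau\in G\ \text{ of order prime to }p\ \text{ with }\ G=P\langle\tau\rangle. \tag{1}
$$

**Lemma 1.** *Suppose that $F\supseteq K(J[p])$ and that $\tau$ satisfies (1). Let $\chi\in\mathbb Z[T]$ lift the characteristic polynomial of $\tau$ on $J[p](F)$. Then $(T-1)\chi(T)^N$ is admissible for every $N\ge1$.*

*Proof.* Let $\Theta$ consist of the trivial character and the Jordan–Hölder factors of $J[p](F)\otimes k$. The roots of our polynomial in $k$ are the values $\theta(\tau)$ for $\theta\in\Theta$. Every character $G\to k^\times$ is trivial on $P$, so it is determined by its value at $\tau$. It therefore suffices to rule out
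$$
\theta^r=\theta',\qquad \theta,\theta'\in\Theta,\quad \theta\ne1,\quad r\in\{-1,2,3\}.
$$

Write $\theta=\omega_f^{\,e}$ and $\theta'=\omega_f^{\,e'}$ as in (B), and put $n=p^f-1$. Then $re\equiv e'\pmod n$ and $e>0$. Moreover $0\le e,e'\le n/(p-1)\le n/4$.

If $r=-1$, the congruence contradicts $0<e+e'<n$. If $r=2$ or $3$, then $0<re<n$, so $re=e'$. But $re$ has a base-$p$ digit equal to $r$, while all digits of $e'$ are $0$ or $1$. ∎

## 4. Admissible relations force fixed points

**Proposition 2.** *Let $\tau\in G$ have order prime to $p$, and let $y\in X(F)$. Let $\Psi=\sum_i a_iT^i\in\mathbb Z[T]$ be admissible, and suppose that the divisor $\Psi(\tau)y=\sum_i a_i(\tau^iy)$ on $X_F$ is principal. Then $\tau y=y$.*

*Proof.* Suppose that $\tau y\ne y$. We will show that $g\le1$. Note that $\sum_i a_i=0$, since a principal divisor has degree zero.

**Step 1. A projective line on which $\tau$ moves the reduction of $y$.**

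Consider regular models $\mathcal X$, to which the action of $\tau$ on $X_F$ extends, with the following properties:

1. the special fibre is a reduced nodal curve whose dual graph is a tree;
2. $\tau$ maps each component of the special fibre to itself, and acts trivially on each component of positive genus.

The action on the special fibre is $k$-linear, because $\tau$ acts trivially on $k$.

The desingularization in (C) is such a model. Indeed, the stable model is defined over $W(k)$, so $\tau$ acts on its base change to $\mathcal O$ and is trivial on the special fibre. This action lifts to the minimal desingularization. It fixes the components at both ends of each inserted chain, so it preserves every line in the chain.

On a regular model, the reduction $\bar y$ of $y$ is a smooth point of the special fibre. If $\tau\bar y=\bar y$, blow up $\bar y$. The action of $\tau$ lifts, and the tree gains one leaf, a $\tau$-stable projective line of multiplicity one. So both properties persist. The intersection number of the distinct sections $y$ and $\tau y$ drops by one. After finitely many blow-ups we therefore have $\tau\bar y\ne\bar y$.

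Let $Z$ be the component containing $\bar y$. By property 2, $Z\cong\mathbb P^1_k$, and $\tau$ acts on $Z$ by a nontrivial automorphism of order prime to $p$. Such an automorphism is diagonalizable. Hence there are a coordinate $z$ on $Z$ and an element $\zeta\in k\setminus\{0,1\}$ such that $\tau$ acts on points by $z\mapsto\zeta^{-1}z$. We scale $z$ so that $z(\bar y)=1$. Then
$$
\tau^iy\ \text{ reduces to the point }\ z=\zeta^{-i}. \tag{2}
$$

Two components meet in at most one point, and $\tau$ preserves both, so $\tau$ fixes every node. Thus $Z$ meets the other components only at points of $\{0,\infty\}$.

**Step 2. Contract all the other components.**

Let $\mathcal X\to\mathcal Y$ be the contraction given by (D), and let $Y$ be the special fibre of $\mathcal Y$. The curve $Y$ is irreducible and generically reduced. It has no embedded points, since it is a Cartier divisor on a normal surface. So $Y$ is integral, and $\nu\colon Z\to Y$ is its normalization.

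The map $\nu$ is an isomorphism away from $0$ and $\infty$. Also $\nu(0)\ne\nu(\infty)$. Otherwise a connected union of contracted components would join $0$ to $\infty$, giving a cycle in the dual graph. We may therefore identify the points of $Y$ with those of $Z$.

For $q\in\{0,\infty\}$ put
$$
\delta_q=\dim_k\mathcal O_{Z,q}/\mathcal O_{Y,q}.
$$
By flatness, $\mathcal O_Y$ has Euler characteristic $1-g$, while $\nu_*\mathcal O_Z$ has Euler characteristic $1$. Hence
$$
g=\delta_0+\delta_\infty. \tag{3}
$$

**Step 3. Reduce the relation.**

Choose $h\in F(X)^\times$ with divisor $\Psi(\tau)y$. Since $Y$ is integral, we may multiply $h$ by a power of $\pi$ to make it a unit at the generic point of $Y$. The divisor of $h$ on $\mathcal Y$ is then $\sum_i a_i(\tau^iy)$, where the points are now regarded as sections.

By (2), these sections miss $0$ and $\infty$. As $\mathcal Y$ is normal, $h$ is a unit in its local rings at these two points. The sections meet $Y$ transversally at the smooth points $\zeta^{-i}$. So $h|_Y$ lies in $\mathcal O_{Y,0}^\times$, and its divisor on $Z$ is $\sum_i a_i(\zeta^{-i})$. Since $\sum_i a_i=0$, it is a nonzero constant multiple of
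$$
\varphi(z)=\prod_i(1-\zeta^iz)^{a_i}.
$$
The same argument applies to the conjugate principal divisor $\sum_i a_i(\tau^{i+1}y)$. We conclude that
$$
\varphi(z),\ \varphi(\zeta z)\in\mathcal O_{Y,0}. \tag{4}
$$

**Step 4. Three Taylor coefficients.**

The ring $\mathcal O_{Y,0}$ contains $k$ and the conductor, which is $z^M\mathcal O_{Z,0}$ for some $M$. Suppose that, for some $r\ge1$, it contains elements of every order of vanishing at least $r$. Successively subtracting leading terms then shows that it contains $z^r\mathcal O_{Z,0}$, and so $\delta_0\le r-1$.

Write $\varphi=1+c_1z+c_2z^2+c_3z^3+\cdots$. Logarithmic differentiation gives
$$
\frac{\varphi'(z)}{\varphi(z)}=-\sum_i\frac{a_i\zeta^i}{1-\zeta^iz}
=-\Psi(\zeta)-\Psi(\zeta^2)z-\Psi(\zeta^3)z^2-\cdots. \tag{5}
$$

*If $\Psi(\zeta)\ne0$, then $\delta_0=0$.* Indeed, $c_1=-\Psi(\zeta)\ne0$. So $\varphi-1\in\mathcal O_{Y,0}$ has order 1, and its powers have every positive order.

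*If $\Psi(\zeta)=0$, then $\delta_0\le1$.* In this case (5) and admissibility give
$$
c_1=0,\qquad 2c_2=-\Psi(\zeta^2)\ne0,\qquad 3c_3=-\Psi(\zeta^3)\ne0.
$$
By (4), the ring $\mathcal O_{Y,0}$ contains
$$
\varphi(z)-1=c_2z^2+\cdots
$$
and
$$
\bigl(\varphi(\zeta z)-1\bigr)-\zeta^2\bigl(\varphi(z)-1\bigr)=\zeta^2(\zeta-1)c_3z^3+\cdots.
$$
These elements have orders 2 and 3, so monomials in them have every order at least 2.

Replacing the coordinate $z$ by $1/z$ interchanges $0$ and $\infty$ and replaces $\zeta$ by $\zeta^{-1}$. Steps 3 and 4 therefore also give $\delta_\infty\le1$, with $\delta_\infty=0$ if $\Psi(\zeta^{-1})\ne0$.

By admissibility, $\zeta$ and $\zeta^{-1}$ are not both roots of $\Psi$. Hence (3) gives $g=\delta_0+\delta_\infty\le1$, a contradiction. ∎

## 5. Proof of the theorem

Choose a finite Galois extension $F/K$ containing $K(x)$ and $K(J[p])$, and write $G=P\langle\tau\rangle$ as in (1). Let $D\subseteq J(F)$ be the group generated by the classes $[y-y']$ with $y,y'\in Gx$. It is $G$-stable, and it is finite by hypothesis.

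By Hensel's lemma, a smooth point of the special fibre of the stable model lifts to a point $x_0\in X(K)$. Put $a=[x-x_0]$. Then $[\sigma x-x]=\sigma a-a$ for every $\sigma\in G$. This class reduces to zero, because $G$ acts trivially on $k$. So all of $D$ reduces to zero, and (A) gives
$$
p^ND=0\ \text{ for some }N\ge1,\qquad\text{and}\qquad D^G=0.
$$

Let $\chi$ be as in Lemma 1. By Cayley–Hamilton, $\chi(\tau)$ kills $J(F)[p]$. It therefore maps $J(F)[p^j]$ into $J(F)[p^{j-1}]$ for every $j\ge1$, and so $\chi(\tau)^N$ kills $D$.

Put $\Psi=(T-1)\chi(T)^N$. For every $y\in Gx$, the divisor $\Psi(\tau)y$ has class
$$
\chi(\tau)^N[\tau y-y]=0,
$$
so it is principal. By Lemma 1, $\Psi$ is admissible. Proposition 2 now shows that $\tau$ fixes every $y\in Gx$.

Thus $\tau$ acts trivially on $D$, and $D^P=D^G=0$. Since $P$ and $D$ are finite $p$-groups, this forces $D=0$. Hence $\sigma x$ is linearly equivalent to $x$ for every $\sigma\in G$. On a curve of positive genus this means that $\sigma x=x$. Therefore $x\in X(K)$. ∎
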